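\documentclass[11pt,letterpaper]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{rmk}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\F}{\mathbb F}
\newcommand{\cS}{\mathcal S}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Hom}{Hom}

\title{Profinite rigidity and the number of regular covers of a hyperbolic 3-manifold}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The number of regular covers of each degree determines the fundamental group of a hyperbolic four-punctured sphere bundle among all 3-manifold groups. The same holds for every orientable finite-volume hyperbolic 3-manifold. The main step is to recover the profinite completion of such a group from its normal subgroup growth.
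\end{abstract}

\maketitle

\section{Introduction}

Two finitely generated groups have isomorphic profinite completions exactly when they have the same finite quotients \cite{DFPR}. A compact 3-manifold group is \emph{profinitely rigid among 3-manifold groups} if no other such group has the same finite quotients. Bridson, Reid and Wilton \cite{BRW} proved this for once-punctured torus bundles. Cheetham-West \cite{CW} proved it for hyperbolic four-punctured sphere bundles, using the work in which Liu \cite{Liu} shows that a finite-volume hyperbolic 3-manifold is determined up to finitely many possibilities. Recently Xu \cite{Xu} proved it for all finite-volume hyperbolic 3-manifolds.

All these theorems assume that one knows which finite groups occur as quotients. We show that it is enough to count. For a finitely generated group $\Lambda$, let $r_n(\Lambda)$ be the number of normal subgroups of index $n$. For a manifold group this is the number of connected regular $n$-sheeted covers.

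\begin{theorem}\label{main}
Let $M$ be an orientable finite-volume hyperbolic 3-manifold and let $N$ be a compact connected 3-manifold. If $r_n(\pi_1N)=r_n(\pi_1M)$ for all $n$, or only for all multiples $n$ of some fixed positive integer, then $\pi_1N\cong\pi_1M$.
\end{theorem}

The profinite completion determines the sequence $r_n$, so Theorem~\ref{main} strengthens the rigidity theorems of \cite{CW} and \cite{Xu} for these manifolds. It is deduced from them by means of the next result, which is the new content of the paper.

\begin{theorem}\label{completion}
Let $\Gamma$ be the fundamental group of an orientable finite-volume hyperbolic 3-manifold, let $\Delta$ be any finitely generated group, and let $D\geq1$. If $r_n(\Delta)=r_n(\Gamma)$ for all multiples $n$ of $D$, then $\widehat\Delta\cong\widehat\Gamma$.
\end{theorem}

\begin{cor}\label{examples}
Every hyperbolic four-punctured sphere bundle group, including that of the magic manifold, is determined among 3-manifold groups by the sequence $r_n$. Every hyperbolic knot in $S^3$ is determined among all knots, up to mirror image, by the numbers of regular covers of its complement.
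\end{cor}

The growth of $r_n$ has been studied extensively; see \cite{LS}, and see \cite{FPPRR} for counts of covers of 3-manifolds. In general this sequence does not determine the profinite completion (Remark~\ref{sharp}).

The proof of Theorem~\ref{completion} has three parts. In Section~\ref{counting} we use Sylow's theorems to read off from $r_n$ the least dimensions of certain representations in the homology of finite covers. In Section~\ref{surfaces} we find covers of $M$ whose homology contains many prescribed representations. In Section~\ref{encoding} we build, over a finite quotient $G$ of $\Gamma$, a tower of abelian covers for which these least dimensions record the multiplication table of $G$. The table is recorded through the incidences of the triples $(g,gx,gy)$, as in the classical description of a group by a 3-net.

\section{Preliminaries}\label{prelim}

Let $\Lambda$ be a finitely generated group. We call a normal subgroup of finite index a \emph{level}. The letters $\ell,p,q$ denote primes. We use two elementary facts repeatedly.
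\begin{itemize}
\item If $\ell>m$, a group of order $m\ell^j$ has a normal Sylow $\ell$-subgroup.
\item If $q$ is a primitive root modulo $\ell$ and $b<\ell-1$, then $\ell\nmid|\mathrm{GL}_b(\F_q)|$. So an $\ell$-group acts trivially on every group of order $q^b$.
\end{itemize}

A prime $q$ is \emph{good} for a level $W$ if it divides neither $[\Lambda:W]$ nor the order of the torsion subgroup of $H_1(W;\Z)$. For good $q$, an irreducible $\F_q[\Lambda/W]$-module $V$ is \emph{visible} if it occurs in $H^1(W;\F_q)$. This module is the reduction of the rational representation $H^1(W;\Q)$. It is therefore self-dual, and $V$ is visible exactly when $H^1(\Lambda;V)\neq0$. The visible modules correspond to the orbits of the Galois automorphism $\sigma_q\colon\zeta\mapsto\zeta^q$ on the irreducible constituents of $H^1(W;\C)$, the dimension of a module being the total dimension of the orbit. In particular the following numbers do not depend on $q$.

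\begin{defn}
Let $W\leq U$ be levels and let $u$ be a unit modulo $[\Lambda:W]$. Choose a good prime $q\equiv u$. We write $\delta_u(U,W)\leq\infty$ for the least dimension of a visible $\F_q[\Lambda/W]$-module on which $U$ acts nontrivially. We write $\nu_u(U,W)$ for the number of isomorphism classes of such modules of that dimension.
\end{defn}

For an $\ell$-group $N$ put $N^*=\Hom(N,\F_\ell)$. Let $N$ be normal in a finite group $E$, let $q\nmid|E|$, and let $V$ be an irreducible $\F_qE$-module on which $N$ acts nontrivially. Suppose either that $N$ is elementary abelian, or that $\dim V<\ell$ and $q^{\ell-1}\not\equiv1\pmod{\ell^2}$. Then, over $\overline\F_q$, the restriction $V|_N$ is a sum of characters of order $\ell$. In the second case this is because an irreducible representation of $N$ has degree a power of $\ell$, and a character of order at least $\ell^2$ has at least $\ell$ Frobenius conjugates. We regard these characters as nonzero elements of $N^*$ and call them the \emph{weights} of $V$. By Clifford's theorem they form one orbit under $E$ and multiplication by $q$, and they have equal multiplicities.

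Now let $N$ be a normal Hall subgroup of $E$, and let $\chi$ be a one-dimensional character of $N$ with stabilizer $I$. By the Schur--Zassenhaus theorem, $\chi$ has a unique extension $\tilde\chi$ to $I$ with the same image. The module $\Ind_I^E\tilde\chi$ is irreducible. By uniqueness it factors through every quotient of $E$ through which $\chi$ factors.

\begin{lemma}\label{clifford}
Let $N\leq L$ be normal subgroups of $E$, with $L$ solvable and with $|N|$, $|L/N|$, $|E/L|$ pairwise coprime. Let $q\nmid|E|$ and $t$ be primes. Suppose that for every prime $\ell$ dividing $|L/N|$, the prime $q$ is a primitive root modulo $\ell$ and $t\mid\ell-1$. Let $V$ be an irreducible $\F_qE$-module with $t\nmid\dim V$, whose restriction to $N$ contains a character $\chi\colon N\to\F_q^\times$. Let $I$ be the stabilizer of $\chi$ and put $C=IL/L$. Then $V\cong\Ind_I^E(\tilde\chi\otimes\tau)$ for an irreducible $\F_qC$-module $\tau$. In particular $\dim\tau\leq|C|$, with equality only if $C=1$.
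\end{lemma}

\begin{proof}
Clifford's theorem gives such a description with $\tau$ an irreducible module for $I/N$. Suppose that $I\cap L$ acts nontrivially on $\tau$. Its image then contains a nontrivial elementary abelian $\ell$-group which is normal in the image of $I$, and which therefore fixes no nonzero vector. All nontrivial irreducible $\F_q$-modules of this $\ell$-group have dimension $\ell-1$. Hence $t\mid\dim\tau$, a contradiction.
\end{proof}

\begin{lemma}\label{specialize}
Let $W\leq U$ be levels such that $U/W$ is an $\ell$-group, where $\ell$ is good for $U$. Choose a complement $E\cong\Lambda/U$ to $U/W$ in $\Lambda/W$. If $V$ is an irreducible constituent of $H^1(W;\C)$, then some irreducible constituent of $V|_E$ occurs in $H^1(U;\C)$.
\end{lemma}

\begin{proof}
Reduce $V$ modulo a prime above $\ell$ of a splitting field. The dimensions of the spaces of cocycles and of invariants can only increase, so $H^1(\Lambda;\overline V)\neq0$. Hence $H^1(\Lambda;V')\neq0$ for some composition factor $V'$ of $\overline V$. The normal $\ell$-subgroup $U/W$ acts trivially on $V'$. As $\ell\nmid|E|$, the module $V'$ is the reduction of a constituent of $V|_E$. Since $\ell$ is good for $U$, this constituent occurs in $H^1(U;\C)$.
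\end{proof}

\section{Rigidity and separability theorems}\label{inputs}

From now on $M$ is a compact orientable 3-manifold whose interior is hyperbolic of finite volume, and $\Gamma=\pi_1M$. We need the following results.

\begin{theorem}[Xu \cite{Xu}]\label{xu}
If $N$ is a compact connected 3-manifold and $\widehat{\pi_1N}\cong\widehat\Gamma$, then $\pi_1N\cong\Gamma$.
\end{theorem}

For four-punctured sphere bundles this is the main theorem of \cite{CW}. We use it only to pass from Theorem~\ref{completion} to Theorem~\ref{main}.

\begin{theorem}[Wilton--Zalesskii {\cite[\S\S2--4]{WZ}}]\label{wz}
Let $H$ be a cusp subgroup of $\Gamma$ if $M$ has boundary, and a maximal cyclic subgroup if $M$ is closed.
\begin{enumerate}
\item The closure of $H$ is malnormal in $\widehat\Gamma$.
\item If $M$ is closed and $\Gamma'$ is a level, there are a finite-index subgroup $\Gamma^\circ\leq\Gamma'$ and a retraction $\theta\colon\Gamma^\circ\to H\cap\Gamma'$ such that $\theta(x^{-1}Hx\cap\Gamma^\circ)=1$ for all $x\notin H\Gamma'$.
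\end{enumerate}
\end{theorem}

\begin{theorem}[Minasyan--Mineh {\cite[Theorem 2.2]{MM}}]\label{mm}
A product of finitely many finitely generated subgroups of $\Gamma$ is closed in the profinite topology.
\end{theorem}

We also use two standard facts, for which see \cite{Agol,AFW}. The first Betti numbers of the levels of $\Gamma$ are unbounded. A connected, properly embedded, nonseparating incompressible surface in a finite cover of $M$ is either a fiber or geometrically finite.

\section{Detecting homology representations by counting}\label{counting}

Fix a finitely generated group $\Delta$, and let $\Lambda$ stand for either $\Gamma$ or $\Delta$. For a level $U$ of $\Lambda$, let $f_U(n)$ be the number of levels of $\Lambda$ that are subgroups of index $n$ in $U$. Thus $f_\Lambda(n)=r_n(\Lambda)$.

Let $B\geq1$. A \emph{$B$-tower} is an integer $n=q_1^{b_1}\cdots q_j^{b_j}$, with $j\geq0$, such that
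\[
1\leq b_i\leq B,\qquad q_1>B+1,\qquad q_{i+1}>q_i^{b_i+1}.
\]
Given a finite set $\cS$ of primes, the tower is \emph{$\cS$-generic} if each $q_i$ is larger than every member of $\cS$ and is a primitive root modulo it. We call $\cS$ \emph{$m$-admissible} if no member divides $m$ and some member exceeds $m$.

\begin{lemma}\label{sylow}
Let $U$ be a level and let $n_0\geq1$. Suppose that $\cS$ contains a prime larger than $n_0[\Lambda:U]$, and let $n$ be an $\cS$-generic $B$-tower.
\begin{enumerate}
\item We have $f_U(n_0n)=\sum_Wf_W(n)$, where $W$ runs over the levels of index $n_0$ in $U$.
\item If every prime factor of $n_0$ lies in $\cS$ and exceeds $B+1$, then $f_W(n)=f_U(n)$ for each such $W$.
\end{enumerate}
\end{lemma}

\begin{proof}
Each $q_i$ exceeds $n_0q_1^{b_1}\cdots q_{i-1}^{b_{i-1}}$. So a group of order $n_0n$ has a unique normal subgroup $Y$ of order $n$, and $Y$ has a characteristic series with factors of orders $q_i^{b_i}$. This proves (1).

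In case (2), a complement to $Y$ acts trivially on each factor, and hence on $Y$, so the group is a direct product. It follows that $X\mapsto W\cap X$ is a bijection from the levels of index $n$ in $U$ to those of index $n$ in $W$.
\end{proof}

\begin{defn}
Let $U$ and $U'$ be levels of the same index $m$, each in $\Gamma$ or in $\Delta$. We write $U\sim_BU'$ if, for some $m$-admissible $\cS$, we have $f_U(n)=f_{U'}(n)$ for all $\cS$-generic $B$-towers $n$.
\end{defn}

There are finitely many levels of index $m$, so one $m$-admissible set works for all equivalent pairs. We fix such a set and call it $\cS(m,B)$. Note that $\sim_B$ implies $\sim_{B'}$ for $B'\leq B$.

\begin{lemma}\label{match}
\begin{enumerate}
\item Suppose that $r_n(\Gamma)=r_n(\Delta)$ for all multiples $n$ of $m$. Then every level of index $m$ in $\Gamma$ is $\sim_B$-equivalent to a level of $\Delta$.
\item Let $U\sim_BU'$ have index $m$, let $p>B+1$ be an $\cS(m,B)$-generic prime, and let $j\leq B$. There is a bijection between the levels of index $p^j$ in $U$ and those in $U'$ under which corresponding levels are $\sim_B$-equivalent.
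\item Let $W\leq U$ and $W'\leq U'$ be levels, with $W\sim_BW'$ and with $U,U'$ of the same index $m$. If every prime factor of $[U:W]$ exceeds $B+1$ and is prime to $m$, then $U\sim_BU'$.
\end{enumerate}
\end{lemma}

\begin{proof}
In both (1) and (2), Lemma~\ref{sylow}(1) gives two finite families $\mathcal X,\mathcal Y$ of levels of a common index, and an admissible set $\cS_0$, such that
\begin{equation}\label{balance}
\sum_{W\in\mathcal X}f_W(n)=\sum_{W\in\mathcal Y}f_W(n)
\end{equation}
for all $\cS_0$-generic $B$-towers $n$. We must find a bijection $\mathcal X\to\mathcal Y$ that respects $\sim_B$.

For admissible $\cS\supseteq\cS_0$, let $R_\cS\subseteq\Q^{\mathcal X\sqcup\mathcal Y}$ be the span of the functions $W\mapsto f_W(n)$, where $n$ runs over the $\cS$-generic $B$-towers. These spaces decrease as $\cS$ grows. Choose $\cS$ for which $R=R_\cS$ has least dimension. Taking $n=1$ shows that $R$ contains the constants.

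Let $n$ be an $\cS$-generic $B$-tower. Form $\cS'$ by adding to $\cS$ the prime factors of $n$ and one very large prime. If $n'$ is an $\cS'$-generic $B$-tower, then $nn'$ is an $\cS$-generic $B$-tower, and $f_W(nn')=f_W(n)f_W(n')$ by Lemma~\ref{sylow}. Since $R_{\cS'}=R$, it follows that $R$ is closed under multiplication.

Therefore $R$ is the algebra of all functions that are constant on the blocks of some partition. Levels in the same block are $\sim_B$-equivalent. Applying \eqref{balance}, extended linearly, to the indicator function of a block shows that the block has equally many members in $\mathcal X$ and in $\mathcal Y$.

For (3), add the prime factors of $[U:W]$ to a set that witnesses $W\sim_BW'$, and apply Lemma~\ref{sylow}(2).
\end{proof}

\begin{prop}\label{transfer}
Let $W\leq U$ be levels of $\Gamma$ and let $W'\leq U'$ be levels of $\Delta$, with $U\sim_BU'$ and $W\sim_BW'$. Suppose that no member of $\cS([\Gamma:U],B)$ divides $[U:W]$. Let $u$ be a unit modulo $[\Gamma:W]$. If either of $\delta_u(U,W)$, $\delta_u(U',W')$ is at most $B$, then they are equal and $\nu_u(U,W)=\nu_u(U',W')$.
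\end{prop}

\begin{proof}
By Dirichlet's theorem there are arbitrarily large primes $q\equiv u$ which are generic for both $\cS([\Gamma:U],B)$ and $\cS([\Gamma:W],B)$. For such $q$ and for $b\leq B$,
\[
f_W(q^b)-f_U(q^b)=f_{W'}(q^b)-f_{U'}(q^b).
\]
Let $X$ be a level of index $q^b$ in $W$, and write $U/X=Q\rtimes C$ with $Q=W/X$. The levels $X$ for which $C$ acts trivially on $Q$ correspond bijectively to the levels of index $q^b$ in $U$. So the left side counts the remaining ones.

For each of those, $C$ acts nontrivially on the Frattini quotient of $Q$. Hence $Q$ maps onto a visible module on which $U$ acts nontrivially. The left side is therefore zero for $b<\delta_u(U,W)$. For $b=\delta_u(U,W)$ it counts the quotients of $H_1(W;\F_q)$ that are irreducible of dimension $b$ and nontrivial on $U$. Each isomorphism class of these contributes the number of points of a projective space over a finite extension of $\F_q$, which is $1$ modulo $q$. So the count is positive and is congruent to $\nu_u(U,W)$ modulo $q$. The same holds on the right side, and $q$ may be taken arbitrarily large.
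\end{proof}

\section{Sparse surfaces in finite covers}\label{surfaces}

A homomorphism defined on the fundamental group of a manifold is \emph{supported on} a closed subset if it kills the fundamental group of every component of the complement.

\begin{prop}\label{sparse}
Every level $U^*$ of $\Gamma$ contains a level $U_0$ with the following property. Let $M_0$ be the corresponding cover and let $G=\Gamma/U_0$. There is a compact set $\Sigma\subset M_0$ such that:
\begin{enumerate}
\item $\Sigma$ contains two disjoint, connected, two-sided, properly embedded surfaces whose union does not separate $M_0$;
\item there is a class $\eps\in H^1(U_0;\Z)$ supported on $\Sigma$ whose translates $\eps_g=g\cdot\eps$, for $g\in G$, are pairwise nonproportional;
\item $g\Sigma$ meets $\Sigma$ for fewer than $|G|/12$ elements $g\in G$.
\end{enumerate}
\end{prop}

\begin{proof}
We may assume that $b_1(U^*)\geq2$. We construct levels $\Gamma_1\geq\Gamma_2\geq\Gamma_3$, with corresponding covers $M_1,M_2,M_3$.

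\emph{A faithful action.} Let $H$ be as in Theorem~\ref{wz}. By malnormality and compactness, there are a conjugate $H'$ of $H$ and a level $\Gamma'\leq U^*$ with $H\Gamma'\cap H'\Gamma'\leq U^*$. We claim that there is a level $\Gamma''\leq\Gamma'$ such that every $x\in\Gamma$ acting on $H^1(\Gamma'';\Q)$ as a scalar lies in $H\Gamma'$.

If $M$ is closed, let $\Gamma''$ be the normal core of the subgroup $\Gamma^\circ$ of Theorem~\ref{wz}(2). If $x$ multiplies $\theta|_{\Gamma''}$ by a scalar, then $\theta$ is nontrivial on $x^{-1}Hx\cap\Gamma''$, so $x\in H\Gamma'$. If $M$ has boundary, let $\Gamma''=\Gamma'$. On the first cohomology of the boundary of the cover, $x$ acts symplectically and with finite order. It acts as $\pm1$ on the Lagrangian subspace of classes that extend over the cover, so it acts as $\pm1$ on the whole space. Thus $x$ preserves each boundary torus, and again $x\in H\Gamma'$.

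Let $\Gamma_1$ be the group of all elements that act on $H^1(\Gamma'';\Q)$ as scalars. It is normal, so it lies in $H\Gamma'\cap H'\Gamma'\leq U^*$. It therefore fixes $H^1(U^*;\Q)\neq0$, and so acts trivially. Hence $H^1(\Gamma_1;\Q)=H^1(\Gamma'';\Q)$, and no nontrivial element of $\Gamma/\Gamma_1$ acts on this space as a scalar.

\emph{Walls.} The vertices of the Thurston norm ball of $M_1$ span $H^1(M_1;\Q)$. Since $b_1(M_1)\geq2$, they are not fibered classes \cite{Th}. Represent multiples of them by norm-minimizing surfaces with incompressible nonseparating components. No component is a fiber, since the other components would then be parallel to it. So every component is geometrically finite. Call these components and their translates under $\Gamma/\Gamma_1$ the \emph{walls} of $M_1$. In any further cover, the walls are the components of their preimages. The classes of the walls of $M_1$ span $H^1(M_1;\Q)$.

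Let $w$ be a wall of $M_1$. Since $w$ is not a fiber, neither of its two sides carries the fundamental group of $M_1\smallsetminus w$. By subgroup separability, in every sufficiently deep regular cover the graph dual to the preimage of $w$ has valency at least four. The group $\Gamma_1$ acts transitively on its vertices and on its edges. A connected vertex-transitive graph has edge connectivity equal to its valency \cite[\S3.3]{GR}. This also applies here, because either all edges are loops or all edges have the same multiplicity. Consequently:
\begin{equation}\label{independent}
\text{two distinct walls lying over $w$ have connected complement.}
\end{equation}
In particular their classes are linearly independent.

The stabilizer of a wall in the universal cover acts cocompactly on it and has nowhere dense limit set. So any two such walls are both disjoint from a third. Indeed, one can translate a wall by a high power of a loxodromic element whose fixed points avoid the limit sets involved. Moreover, given two walls of the universal cover, the elements of $\Gamma$ that carry the first to meet the second form finitely many double cosets of the stabilizers. It follows that there are finitely many orbits of intersecting pairs. It also follows, by Theorem~\ref{mm}, that two disjoint walls have disjoint images in some finite regular cover. We can therefore choose $\Gamma_2$ so that \eqref{independent} holds in $M_2$ and in all deeper regular covers, and so that any two walls of $M_2$ which meet or coincide are both disjoint from a third.

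\emph{Making the walls sparse.} Let $p$ be a large prime and let $\Gamma_3$ be the kernel of $\Gamma_2\to H_1(\Gamma_2;\F_p)$. Let $w,w'$ be walls of $M_3$ whose images in $M_2$ meet. Consider the $p$-fold cyclic cover of $M_2$ dual to a third wall that misses both images. The complement of that wall lifts to $p$ disjoint sheets, which the deck group permutes cyclically. Hence $\gamma w'$ meets $w$ for a proportion at most $1/p$ of the elements $\gamma\in\Gamma_2/\Gamma_3$. Summing over cosets, the same bound holds for $\gamma\in\Gamma/\Gamma_3$ and for any two walls of $M_3$.

Let $U_0$ be the kernel of the action of $\Gamma$ on the cooriented walls of $M_3$. It fixes the classes of the walls of $M_1$, so $\Gamma_3\leq U_0\leq\Gamma_1$. The walls of $M_0$ correspond bijectively to those of $M_3$, with the same intersections and the same dual graphs. Suppose that $g\in G$ acts as a scalar on the span of their classes. Pushing forward to $M_1$ shows that $g\in\Gamma_1/U_0$. Then \eqref{independent} shows that $g$ fixes every wall, so $g=1$.

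We can thus choose at most $1+\log_2|G|$ walls such that no $g\neq1$ acts as a scalar on the span of their classes: add walls one at a time, decreasing the subgroup that acts by scalars at each step. A generic integral combination $\eps$ of these classes satisfies (2). Let $\Sigma$ be the union of these walls and of two walls as in \eqref{independent}. Then (1) holds. Since $|G|\leq[\Gamma:\Gamma_3]$ is bounded by a polynomial in $p$, the set $\Sigma$ consists of $O(\log p)$ walls. So the proportion in (3) is $O((\log p)^2/p)$, which is less than $1/12$ for large $p$.
\end{proof}

Fix $U_0$, $G$, $\Sigma$ and $\eps$ as in Proposition~\ref{sparse}. A homomorphism or representation of $U_0$ is \emph{$c$-supported} if it is supported on a union of at most $c$ translates of $\Sigma$. This property is preserved by conjugation in $\Gamma$. The product of a $c$-supported and a $c'$-supported homomorphism is $(c+c')$-supported.

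\begin{lemma}\label{extend}
Let $V_0\neq0$ be a finite-dimensional $c$-supported representation of $U_0$ over a field, with $c\leq11$, and let $V=\Ind_{U_0}^\Gamma V_0$.
\begin{enumerate}
\item The space $H^1(\Gamma;V)=H^1(U_0;V_0)$ is nonzero. It contains a nonzero class whose associated \emph{affine homomorphism} $U_0\to V_0\rtimes\mathrm{GL}(V_0)$ is $(c+1)$-supported.
\item Suppose that the field is $\F_\ell$ and that $V$ is irreducible. Let $W\leq U_0$ be a level that acts trivially on $V$, with $\ell\nmid[\Gamma:W]$. Then there is a level $W_1\leq W$ with $W/W_1\cong V$ as $\Gamma$-modules, such that the affine homomorphism restricts on $W$ to the projection $W\to V\to V_0$.
\end{enumerate}
\end{lemma}

\begin{proof}
By Proposition~\ref{sparse}(3), some translate of $\Sigma$ misses the support of $V_0$. Let $w_1,w_2$ be the two surfaces in this translate given by Proposition~\ref{sparse}(1), and put $w=w_1\cup w_2$. The local system $V_0$ is trivial on $w$. The sequence of the pair $(M_0,M_0\smallsetminus w)$ gives an exact sequence
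\[
H^0(M_0\smallsetminus w;V_0)\longrightarrow V_0\oplus V_0\longrightarrow H^1(M_0;V_0).
\]
The first term has dimension at most $\dim V_0$, because $M_0\smallsetminus w$ is connected. So there is a nonzero class that vanishes on the complement of $w$. This proves (1).

In case (2), the class restricts to a nonzero $U_0$-equivariant homomorphism $W\to V_0$. By Frobenius reciprocity this comes from a nonzero $\Gamma$-equivariant homomorphism $W\to V$. The latter is surjective, and we let $W_1$ be its kernel.
\end{proof}

\section{Distinguishing hyperbolic 3-manifolds}\label{encoding}

\begin{lemma}\label{key}
Let $G=\Gamma/U_0$ be as in Proposition~\ref{sparse}, and put $m=|G|$. If $r_n(\Delta)=r_n(\Gamma)$ for all multiples $n$ of $m$, then $G$ is a quotient of $\Delta$.
\end{lemma}

We first deduce the results of the introduction from this lemma.

\begin{proof}[Proof of Theorem~\ref{completion}]
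Since $\Gamma$ virtually surjects onto $\Z$, it has a level $U_D$ of index divisible by $D$. Apply Proposition~\ref{sparse} and Lemma~\ref{key} to the levels $U^*\leq U_D$. We find that every finite quotient of $\Gamma$ is a quotient of $\Delta$. The sets of epimorphisms from $\Delta$ to these quotients are finite and nonempty, so their inverse limit contains an epimorphism $\Phi\colon\widehat\Delta\to\widehat\Gamma$.

Taking preimages under $\Phi$ is an injection on open normal subgroups of each index $n$. By hypothesis it is a bijection when $D\mid n$. Every open normal subgroup of $\widehat\Delta$ contains one of index divisible by $D$, namely its intersection with the preimage of the closure of $U_D$. Hence every open normal subgroup contains $\ker\Phi$, and $\Phi$ is injective.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main} and Corollary~\ref{examples}]
Combine Theorems~\ref{completion} and~\ref{xu}. The magic manifold is a four-punctured sphere bundle (see \cite{CW}). For knots, apply Mostow--Prasad rigidity and the theorem of Gordon and Luecke \cite{GL}.
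\end{proof}

\begin{proof}[Proof of Lemma~\ref{key}]
We build a tower of levels of $\Gamma$, match it with a tower in $\Delta$, and compare the two.

\medskip\noindent\textbf{Step 1: a tower in $\Gamma$.}
Fix a prime $t>m$. We choose \emph{layer primes} $a$, $k_0$, $k_1$, $k_2$ and $s_e$, for $e\in G\times G$, one at a time. They define levels $U_1\geq\dots\geq U_5$ in $U_0$, and we put $m_j=[\Gamma:U_j]$. Each layer prime is congruent to $1$ modulo $t$. It exceeds the index of the level constructed just before it, and it is good for all levels of $\Gamma$ and $\Delta$ of at most that index. Modulo $a$, $k_1$ and $k_2$, the classes $\eps_g$ are to remain pairwise nonproportional. The remaining conditions are lower bounds or congruences to coprime moduli, so Dirichlet's theorem provides the primes.

Fix a primitive root for each layer prime $\ell$. An integer is \emph{inert} at $\ell$ if it is congruent to this primitive root, and \emph{split} at $\ell$ if it is congruent to $1+\ell$. In both cases the modulus is the order of the layer belonging to $\ell$, which is divisible by $\ell^2$.

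\emph{The layer $A$.} Let $U_1$ be the common kernel of the classes $\eps_g$ modulo $a$, and put $A=U_0/U_1$.

\emph{The layer $K_0$.} Choose $k_0$ larger than the members of $\cS(m_1,ma)$, with $k_0\equiv1\pmod a$ and $k_0\equiv-1\pmod m$. Let $\zeta\in\F_{k_0}^\times$ have order $a$. The character $\zeta^\eps$ of $U_0$ is $1$-supported. Its $m$ conjugates are distinct, so the induced module is irreducible. Lemma~\ref{extend} gives a level $U_2$ for which $K_0=U_1/U_2$ is this induced module, of order $k_0^m$. It also gives a $2$-supported surjection
\[
\alpha\colon U_0\to\F_{k_0}\rtimes\langle\zeta\rangle.
\]

\emph{The layers $K_1$ and $K_2$.} Choose $k_1$ and $k_2$ inert at all earlier layer primes. Let $U_3\leq U_2$ be the common kernel of the $\eps_g$ modulo $k_1$, and let $U_4\leq U_3$ be their common kernel modulo $k_2$. Then
\[
K=U_1/U_4=K_0\times K_1\times K_2,
\]
where $K_j$ is an elementary abelian $k_j$-group of rank between $2$ and $m$. For $z\in G$, let $N_j(z)\leq K_j$ be the kernel of the $z$-conjugate of $\alpha$ if $j=0$, and the kernel of $\eps_z$ modulo $k_j$ if $j=1,2$. For fixed $j$ these are $m$ distinct subgroups of index $k_j$. Put
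\[
\kappa=mk_0k_1k_2,
\]
and note that $\kappa k_2<m_4$.

\emph{The layers $S_e$.} Order the \emph{labels} $e=(x,y)\in G\times G$. Choose $s_e\equiv1\pmod m$ larger than the members of $\cS(m_4,\kappa)$, split at $k_0,k_1,k_2$, and inert at $a$ and at the earlier $s_f$. The maps $\alpha$, $\eps_x$ and $\eps_y$ give a $4$-supported surjection
\[
U_0\to(\F_{k_0}\rtimes\langle\zeta\rangle)\times\Z/k_1\times\Z/k_2.
\]
Let $\rho_e$ be the $a$-dimensional $\F_{s_e}$-representation of the target that is induced from a faithful character of its cyclic subgroup of order $k_0k_1k_2$. The module $S_e=\Ind_{U_0}^\Gamma\rho_e$ has dimension $ma$. It is irreducible, because its $K_0$-weights are distinct. Lemma~\ref{extend} realizes $S_e$ as a quotient of $U_4$, with a $5$-supported affine homomorphism $\alpha_e$. Let $U_5$ be the intersection of the kernels, so that $U_4/U_5=\prod_eS_e$.

\medskip\noindent\textbf{Step 2: orbits and visible modules in $\Gamma$.}
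The module $S_e^*$ is a sum of $m$ pieces, one for each \emph{position} $g\in G$. Let $e=(x,y)$. The stabilizer in $K$ of a nonzero vector in the piece at $g$ is
\[
N_0(g)\times N_1(gx)\times N_2(gy).
\]
We call $(g,gx,gy)$ the \emph{triple} of that piece. Distinct labels have no triple in common. For distinct labels $e,f$ and nonzero $v\in S_e^*$ and $v'\in S_f^*$, we obtain the following.
\begin{enumerate}
\item[(O1)] If $v$ has components at two positions, its $K$-orbit has size divisible by $(k_0k_1k_2)^2$.
\item[(O2)] If $v$ lies in one piece, its $\Gamma$-orbit has size at least $\kappa$. If $v$ and $v'$ each lie in one piece, and $J\neq\emptyset$ is the set of coordinates $j\in\{0,1,2\}$ in which their triples differ, then the $K$-orbit of $(v,v')$ has size $k_0k_1k_2\prod_{j\in J}k_j$. Its $\Gamma$-orbit has size at least $\kappa\prod_{j\in J}k_j$.
\item[(O3)] In any given pieces there are vectors attaining the bounds in (O2).
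\end{enumerate}
In (O2) the factor $m$ appears because the stabilizer of a piece is $U_0$. For (O3), a Sylow $a$-subgroup of $U_0/U_4$ acts on each piece as a permutation module, and we take $v$ and $v'$ fixed by it.

All units in this step are congruent to $1$ modulo $m$. Let $u_+$ be the unit modulo $m_2$ that is inert at $a$ and split at $k_0$. Let $u_-$ be inert at $a$ and congruent to $-1-k_0$ modulo $k_0^m$. We claim that
\begin{equation}\label{first}
\delta_{u_+}(U_1,U_2)=ma,\qquad\nu_{u_+}(U_1,U_2)=\frac{k_0-1}a,\qquad\delta_{u_-}(U_1,U_2)>ma.
\end{equation}
The space $K_0^*$ is the sum of $m$ eigenlines for $A$. A vector on none of these lines has an $A$-orbit of size at least $a^2>ma$. The nonzero vectors on the lines form $(k_0-1)/a$ orbits of size $ma$, none of which is closed under negation. This gives the third assertion and the lower bound in the first. By Lemma~\ref{clifford}, each of these orbits supports exactly one module of dimension $ma$ for $u_+$. That module is induced from a representation of $U_0$ which factors through $\alpha$, so it is visible by Lemma~\ref{extend}. This proves \eqref{first}.

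For a set $T$ of one or two labels, let $u_T$ be the unit modulo $m_5$ that is split at $s_e$ for $e\in T$ and inert at all other layer primes. We claim that
\begin{equation}\label{second}
\delta_{u_T}(U_4,U_5)=\kappa,\qquad\nu_{u_{\{e,f\}}}(U_4,U_5)=\nu_{u_{\{e\}}}(U_4,U_5)+\nu_{u_{\{f\}}}(U_4,U_5).
\end{equation}
A module of dimension at most $\kappa$ for $u_T$ is trivial on $S_h$ for $h\notin T$, because $\kappa<s_h-1$. So the lower bound for $\delta_{u_T}$ follows from (O1) and (O2). It is attained by the module induced from $\tilde v$, for $v$ as in (O3) at position $1$. This module is induced from a representation of $U_0$ which factors through $\alpha_e$, and so is visible.

The units $u_{\{e\}}$ and $u_{\{e,f\}}$ differ only at $s_f$. Hence the modules counted for $\{e\}$ correspond to those counted for $\{e,f\}$ that are trivial on $S_f$. The second equation of \eqref{second} therefore says precisely that
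\begin{equation}\label{nojoint}
\begin{gathered}
\text{no visible module of dimension at most $\kappa$ for $u_{\{e,f\}}$}\\
\text{is nontrivial on both $S_e$ and $S_f$.}
\end{gathered}
\end{equation}
This holds by (O1) and (O2).

\medskip\noindent\textbf{Step 3: the matching tower in $\Delta$.}
Put $B=\kappa k_2\max_es_e^2$. By Lemma~\ref{match}(1) there is a level $U_5'$ of $\Delta$ with $U_5\sim_BU_5'$. Each layer prime exceeds the preceding index. So Sylow's theorem gives levels $U_0'\geq\dots\geq U_5'$ of $\Delta$ with the same indices as the $U_j$. The conditions of inertness force
\[
U_0'/U_4'=(K_0'\rtimes A')\times K_1'\times K_2',\qquad U_4'/U_5'=\prod_eS_e',
\]
where each primed group has the same order as its unprimed counterpart. We do not yet know that these groups are abelian. Put $G'=\Delta/U_0'$, a group of order $m$. We shall show that $G'\cong G$.

Lemma~\ref{match}(3) gives $U_4\sim_\kappa U_4'$, $U_2\sim_{ma}U_2'$ and $U_1\sim_{ma}U_1'$. By Proposition~\ref{transfer}, the statements \eqref{first} and \eqref{second} hold for the primed tower. The reformulation \eqref{nojoint} used only the orders of the layers, so it holds for the primed tower too.

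\medskip\noindent\textbf{Step 4: a regular $G'$-set.}
Let $V$ be one of the modules counted by $\nu_{u_+}(U_1',U_2')$, and let $\chi\in K_0'^*$ be a weight of $V$. In the notation of Lemma~\ref{clifford},
\[
ma=\dim V=\frac m{|C|}\,a^j\dim\tau
\]
for some $j\geq0$. Since $\dim\tau\leq|C|\leq m<a$, we must have $j=1$ and $\dim\tau=|C|$. Hence $C=1$. So the orbit of $\chi$ has size $ma$, and $V$ is induced from $\tilde\chi$. In particular $V$ is determined by this orbit, and its weights have multiplicity one.

Let $\Omega\subset K_0'^*$ be the set of all weights of all these modules. It consists of $(k_0-1)/a$ orbits. It is closed under multiplication by $\F_{k_0}^\times$, because the constituents of $H^1(U_2';\C)$ are closed under Galois conjugation.

The scalars $c$ for which $c\chi$ lies in the orbit of $\chi$ form a group whose order divides $\gcd(ma,k_0-1)$, and hence divides $2a$. This group does not contain $-1$. Otherwise the complex representation induced from $\tilde\chi$ would be fixed by $\sigma_{u_-}$, contradicting $\delta_{u_-}>ma$. So its order divides $a$, and the multiples of $\chi$ already meet at least $(k_0-1)/a$ orbits.

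It follows that this group has order exactly $a$, and that $\Omega$ consists of the nonzero vectors on a single orbit $\mathcal B$ of $m$ lines. The order of $U_0'/U_2'$ is prime to $m$, so $U_0'$ fixes each of these lines, and $G'$ permutes them simply transitively. Each orbit in $\Omega$ meets each line in a single $U_0'$-orbit.

\medskip\noindent\textbf{Step 5: the modules $S_e'$.}
By \eqref{second} there is a module of dimension $\kappa$ for $u_{\{e\}}$ on which $S_e'$ acts nontrivially. By Lemma~\ref{clifford}, the orbit of one of its weights has size divisible by $k_0k_1k_2$. Thus each of $K_0'$, $K_1'$ and $K_2'$ acts nontrivially on the Frattini quotient of $S_e'$.

Choose an irreducible summand $V$ of this quotient on which $K_0'$ acts nontrivially. Then $V$ is a visible $\F_{s_e}[\Delta/U_4']$-module with no nonzero $K_0'$-fixed vector. Apply Lemma~\ref{specialize}, with $\ell=k_2$ and then with $\ell=k_1$, to a complex constituent of the lift of $V$. We find that the restriction of $V$ to a complement of $K_1'\times K_2'$ has a constituent that is visible for $U_2'$. Since $s_e\equiv u_+\pmod{m_2}$, this constituent has dimension at least $ma$. But $|S_e'|=s_e^{ma}$. Hence $S_e'=V$, and its restriction to the complement is one of the modules of Step~4.

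The $K_0'$-weight spaces of $S_e'$ are therefore one-dimensional. For $j=1,2$, the group $K_j'$ commutes with $K_0'$, and so acts on each of them by a character. These characters are nontrivial, because $S_e'$ is irreducible and $K_j'$ acts nontrivially. They have order $k_j$, because $s_e$ is split at $k_j$. The group $U_0'$ fixes every character of $K_j'$. So the character on a weight space depends only on the line $\beta\in\mathcal B$ that contains the $K_0'$-weight. Denote its kernel by $H_j(e,\beta)\leq K_j'$. This subgroup has index $k_j$, and
\begin{equation}\label{equivariant}
H_j(e,g'\beta)=g'\cdot H_j(e,\beta)\qquad(g'\in G',\ j=1,2).
\end{equation}

\medskip\noindent\textbf{Step 6: adjacent labels.}
Call distinct labels $e,f$ \emph{$i$-adjacent} if some triple of $e$ and some triple of $f$ differ in coordinate $i$ only. We prove the following statement.

\smallskip
$(*)$ \emph{If $e$ and $f$ are $i$-adjacent, there are nonzero $v\in S_e'^*$ and $v'\in S_f'^*$ such that the $K_j'$-orbit of $(v,v')$ has size $k_j$ for $j\neq i$, and size $k_i^2$ for $j=i$.}
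\smallskip

Put $d=\kappa k_i$ and $n=s_es_f$. Then $nd\leq B$, and $d$ is smaller than every $s_h$. Choose a large $\cS(m_5,B)$-generic prime $p\equiv u_{\{e,f\}}\pmod{m_5}$. Let $C_n\leq\F_p^\times$ be the subgroup of order $n$. Let $u$ be an integer that is congruent to $1$ modulo $m_5$ and has order $np$ modulo $p^2$, so that it generates $C_n$ modulo $p$.

Let $U$ be $U_5$ or $U_5'$, and let $S$ be the corresponding group $U_4/U_5$ or $U_4'/U_5'$. Call a level $W\leq U$ of index $p^j$, with $j\leq d$, \emph{marked} if
\[
\delta_1(U,W)\geq n\qquad\text{and}\qquad\delta_u(U,W)=nd.
\]
By Lemma~\ref{match}(2) and Proposition~\ref{transfer}, the same indices occur for marked levels in $U_5$ and in $U_5'$.

\emph{The structure of a marked level.} Let $W$ be marked and put $P=U/W$. Let $\eta\in P^*$ be a weight of a visible module of dimension $nd$ for $u$, and let $c$ be its multiplicity. Let $Z\leq\Lambda$ be the stabilizer of the set $C_n\eta$. It acts on $\eta$ through a character $\lambda\colon Z\to C_n$. Counting weights gives $nd=cn[\Lambda:Z]$, so $[\Lambda:Z]$ divides $d$.

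An absolutely irreducible constituent of the module has dimension at most $c[\Lambda:Z]\,|\lambda(Z)|=d\,|\lambda(Z)|$. This must be at least $\delta_1(U,W)\geq n$. Since $d<s_e,s_f$, the character $\lambda$ is onto. The normal subgroup $S$ has order prime to $d$, so it lies in $Z/U$. Thus $\eta$ is an eigenvector for $S$. Its character is a pair $(v,v')$ of nontrivial characters of the $s_e$- and $s_f$-parts of $S$, and
\begin{equation}\label{divides}
\text{the size of the $\Lambda$-orbit of $(v,v')$ divides $d$.}
\end{equation}
The common kernel of the translates of $\eta$ is again a marked level. So if $W$ is a marked level of least index, then $P$ is elementary abelian and $P^*$ is spanned by the translates of $\eta$.

\emph{In $\Gamma$, the least index of a marked level is $p^d$.} By \eqref{divides}, (O1) and (O2), the orbit of $(v,v')$ has size exactly $d$. Eigenvectors with distinct characters are independent, so $\dim P^*\geq d$ for every marked level.

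Conversely, use (O3) to choose $(v,v')$ with an orbit of size $d$. Regard it as a character of $S$ with values in $\F_p^\times$. Let $Z\leq U_0$ be its stabilizer and let $\lambda\colon Z\to C_n$ be its extension. The representation $\Ind_Z^{U_0}\lambda^{-1}$ factors through the product of conjugates of $\alpha_e$ and $\alpha_f$, so it is $10$-supported. Lemma~\ref{extend} gives a level $W$ with $P^*\cong\Ind_Z^\Gamma\lambda$, of dimension $d$, together with an $11$-supported affine homomorphism.

Every nonzero vector of $P^*$ has an $S$-orbit of size at least $n$, so $\delta_1(U_5,W)\geq n$. For every nonzero $\eta'\in P^*$, the set $C_n\eta'$ has at least $d$ translates. Indeed, if $\eta'$ is an eigenvector for $S$, then its character has $d$ translates. If it is not, the $S$-orbit of $C_n\eta'$ has size at least $\min(s_e,s_f)>d$. Hence $\delta_u(U_5,W)\geq nd$.

Finally, let $\eta\in P^*$ span the line on which $Z$ acts by $\lambda$. Its stabilizer $\ker\lambda$ has index $nd$. The complex representation induced from $\tilde\eta$ is fixed by $\sigma_u$, because $u\eta$ lies in the orbit of $\eta$. It is induced from a representation of $U_0$ that factors through the $11$-supported affine homomorphism. By Lemma~\ref{extend} it occurs in $H^1(W;\C)$. So $\delta_u(U_5,W)=nd$, and $W$ is marked.

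\emph{The conclusion in $\Delta$.} It follows that the least index of a marked level in $U_5'$ is $p^d$. For such a level, $P^*$ is a submodule of $H^1(U_5';\F_p)$ of dimension $d$, and all characters of $S$ occurring in it are translates of one pair $(v,v')$. By Step~5, no $K_j'$ fixes $v$. So \eqref{divides} shows that the $K_j'$-orbit of $(v,v')$ has size $k_j$ for $j\neq i$, and size $k_i$ or $k_i^2$ for $j=i$.

Suppose that it has size $k_i$. Since $t\nmid d$, some irreducible summand $V$ of $P^*$ has dimension prime to $t$. Apply Lemma~\ref{clifford} with $q=p$, $N=S_e'\times S_f'$ and $L=U_0'/U_5'$. By \eqref{divides}, the $L$-orbit of $(v,v')$ has size $k_0k_1k_2$. Hence
\[
\dim V=\frac m{|C|}\,k_0k_1k_2\dim\tau\leq\kappa.
\]
But $V$ is visible and is nontrivial on both $S_e'$ and $S_f'$. This contradicts \eqref{nojoint} for the primed tower, and proves $(*)$.

\medskip\noindent\textbf{Step 7: the multiplication table.}
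Fix $\beta_0\in\mathcal B$ and write $H_j(x,y)=H_j((x,y),\beta_0)$. The stabilizer of $(v,v')$ in $K_j'$ is the intersection of the kernels of the characters by which $K_j'$ acts on the nonzero weight components of $v$ and $v'$. So $(*)$ says that these kernels all coincide for $j\neq i$, and do not all coincide for $j=i$.

For $y\neq y'$, the labels $(x,y)$ and $(x,y')$ are $2$-adjacent. The coincidence for $j=0$ shows that all components of $v$ and $v'$ lie over one line of $\mathcal B$. By \eqref{equivariant} we may assume that this line is $\beta_0$. Hence
\[
H_1(x,y)=H_1(x,y'),\qquad H_2(x,y)\neq H_2(x,y').
\]
The symmetric statement holds for $1$-adjacent labels. Therefore $H_1(x,y)=h_1(x)$ and $H_2(x,y)=h_2(y)$ for injective functions $h_1$ and $h_2$ on $G$.

For $g\neq1$, the labels $(x,y)$ and $(gx,gy)$ are $0$-adjacent, as the triples $(g,gx,gy)$ and $(1,gx,gy)$ show. By $(*)$ and \eqref{equivariant},
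\begin{equation}\label{net}
(h_1(gx),h_2(gy))\in G'\cdot(h_1(x),h_2(y))\qquad\text{for all }g,x,y\in G.
\end{equation}
In particular the $m$ distinct values of $h_j$ lie in one $G'$-orbit. As $|G'|=m$, this orbit is free. So $h_j(x)=\theta_j(x)\cdot h_j(1)$ for a bijection $\theta_j\colon G\to G'$ with $\theta_j(1)=1$, and \eqref{net} becomes
\[
\theta_1(gx)^{-1}\theta_2(gy)=\theta_1(x)^{-1}\theta_2(y).
\]
Setting $x=y=1$ gives $\theta_1=\theta_2$. Setting $x=1$ then gives $\theta_1(gy)=\theta_1(g)\theta_1(y)$. Thus $G\cong G'=\Delta/U_0'$.
\end{proof}

\section{Further observations}

\begin{rmk}\label{sharp}
Hyperbolicity cannot be dropped from either theorem. The quaternion group of order $8$ is the fundamental group of a spherical 3-manifold, and it has the same sequence $r_n$ as the dihedral group of order $8$. So Theorem~\ref{completion} fails for it. Theorem~\ref{main} fails for the Sol manifolds of Funar \cite{Fu} and the Seifert manifolds of Hempel \cite{He}, which are not profinitely rigid.
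\end{rmk}

\begin{rmk}
No finite part of the sequence $r_n$ suffices, even for four-punctured sphere bundles. Let $M$ be fibered, with fiber group $F$ and monodromy automorphism $\varphi$. Given $n$, let $F(n)$ be the intersection of the subgroups of index at most $n$ in $F$. Choose $j\geq1$ such that $\varphi^j$ acts trivially on $F/F(n)$. The mapping torus groups of $\varphi$ and $\varphi^{j+1}$ have isomorphic quotients by $F(n)$, so they have the same numbers $r_1,\dots,r_n$. Their volumes differ by a factor of $j+1$.
\end{rmk}

It is natural to ask whether $M$ is also determined by the number of all its connected covers of each degree, regular or not. We do not know the answer. Our method does not apply, because Lemma~\ref{sylow} has no analogue for subgroups that are not normal.

\begin{thebibliography}{FPPRR}

\bibitem[Ago]{Agol} I.~Agol, \emph{The virtual Haken conjecture}, with an appendix by I.~Agol, D.~Groves and J.~Manning, Doc. Math. 18 (2013), 1045--1087.

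\bibitem[AFW]{AFW} M.~Aschenbrenner, S.~Friedl and H.~Wilton, \emph{3-manifold groups}, European Mathematical Society, 2015.

\bibitem[BRW]{BRW} M.~R. Bridson, A.~W. Reid and H.~Wilton, \emph{Profinite rigidity and surface bundles over the circle}, Bull. Lond. Math. Soc. 49 (2017), 831--841.

\bibitem[CW]{CW} T.~Cheetham-West, \emph{Profinite rigidity and hyperbolic four-punctured sphere bundles over the circle}, arXiv:2308.00266.

\bibitem[DFPR]{DFPR} J.~D. Dixon, E.~W. Formanek, J.~C. Poland and L.~Ribes, \emph{Profinite completions and isomorphic finite quotients}, J. Pure Appl. Algebra 23 (1982), 227--231.

\bibitem[FPPRR]{FPPRR} S.~Friedl, J.~Park, B.~Petri, J.~Raimbault and A.~Ray, \emph{On distinct finite covers of 3-manifolds}, Indiana Univ. Math. J. 70 (2021).

\bibitem[Fun]{Fu} L.~Funar, \emph{Torus bundles not distinguished by TQFT invariants}, Geom. Topol. 17 (2013), 2289--2344.

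\bibitem[GR]{GR} C.~Godsil and G.~Royle, \emph{Algebraic graph theory}, Graduate Texts in Mathematics 207, Springer, 2001.

\bibitem[GL]{GL} C.~McA. Gordon and J.~Luecke, \emph{Knots are determined by their complements}, J. Amer. Math. Soc. 2 (1989), 371--415.

\bibitem[Hem]{He} J.~Hempel, \emph{Some 3-manifold groups with the same finite quotients}, arXiv:1409.3509.

\bibitem[Liu]{Liu} Y.~Liu, \emph{Finite-volume hyperbolic 3-manifolds are almost determined by their finite quotient groups}, Invent. Math. 231 (2023), 741--804.

\bibitem[LS]{LS} A.~Lubotzky and D.~Segal, \emph{Subgroup growth}, Progress in Mathematics 212, Birkh\"auser, 2003.

\bibitem[MM]{MM} A.~Minasyan and L.~Mineh, \emph{Quasiconvexity of virtual joins and separability of products in relatively hyperbolic groups}, arXiv:2207.03362.

\bibitem[Thu]{Th} W.~P. Thurston, \emph{A norm for the homology of 3-manifolds}, Mem. Amer. Math. Soc. 59 (1986), no.~339, 99--130.

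\bibitem[WZ]{WZ} H.~Wilton and P.~Zalesskii, \emph{Distinguishing geometries using finite quotients}, Geom. Topol. 21 (2017), 345--384.

\bibitem[Xu]{Xu} X.~Xu, \emph{Profinite rigidity in lattices of $\mathrm{PSL}(2,\mathbb C)$}, arXiv:2608.07350.

\end{thebibliography}

\end{document}
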